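# Deterministic Submodular Maximization in $n^{\delta}$ Adaptive Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized algorithms can maximize a submodular function under a cardinality constraint $k$ in logarithmically many rounds of parallel oracle queries. The known deterministic polynomial-time algorithms take $\Omega(k)$ rounds, which can be linear in the size $n$ of the ground set. We show that an arbitrarily small power of $n$ suffices. For all fixed $\varepsilon,\delta>0$, we give a deterministic polynomial-time algorithm that runs in $O(n^\delta)$ adaptive rounds. Its approximation factor is the optimal $1-1/e-\varepsilon$ for monotone functions and $1/e-\varepsilon$ for non-monotone functions. The main tool is an explicit list of polynomially many sets that imitates a sparse random sample for all nonnegative submodular functions at once.

For monotone functions we give a second, combinatorial algorithm. It achieves a constant factor with $O(n^\delta)$ rounds and $O(n^{1+\delta})$ queries, and a factor $n^{-o(1)}$ with $n^{o(1)}$ rounds and $n^{1+o(1)}$ queries.

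## 1 Introduction

Data summarization, clustering and influence maximization all ask for $k$ elements that maximize a submodular function. The greedy algorithm chooses them one at a time, so its queries form a dependent chain of length $k$. Balkanski & Singer (2018) proposed to measure parallel time by *adaptivity*, the number of rounds of mutually independent oracle queries. Logarithmic adaptivity is now known to suffice for monotone and non-monotone objectives. Fahrbach, Mirrokni & Zadimoghaddam (2019b) achieved it for non-monotone functions with a nearly linear number of queries.

These algorithms rest on one property of random sampling. Either a random batch of candidates is worth nearly the sum of its parts, or adding the batch lowers the marginal gains of many other candidates. This holds because the last element of the batch is distributed like an element outside it. A deterministic batch has no such symmetry. It can be redundant while saying nothing about the other elements.

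Karp, Upfal & Wigderson (1988) showed that this difficulty can be fatal. With an independence oracle and polynomially many processors, finding a maximal independent set deterministically takes $\Omega(n/\log n)$ rounds. It is natural to ask whether submodular maximization is also inherently sequential without randomness. To our knowledge, no deterministic constant-factor algorithm with polynomially many queries and $n^{1-\Omega(1)}$ rounds was known for general $k$.

**Results and Techniques.** Our main result (Theorem 3.1) is a deterministic polynomial-time algorithm with $O(n^\delta)$ rounds, for any fixed $\delta>0$. For monotone functions its factor is $1-1/e-\varepsilon$, which is optimal with polynomially many queries (Nemhauser & Wolsey, 1978). For non-monotone functions its factor is $1/e-\varepsilon$, matching the randomized parallel algorithm of Ene & Nguyen (2020).

We recover the property above in two steps. Call the amount by which a set falls short of additivity its *deficit*. First, we construct explicit lists of sets whose deficit is small whenever that of a somewhat larger random sample is small. The sets are halfspaces in dimension $O(\log n)$, and the proof uses Gaussian comparison. Rounding the halfspaces to a polynomial-size grid costs a small power of $n$. We absorb this loss by working with polynomially small deficits.

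Second, we turn a list with large deficit into a small set that lowers the marginal gains of the candidates. We grow many sets in parallel from a list of smaller sets, arranged so that together they cover the candidates evenly. If all of them stayed nearly additive, a random sample would be nearly additive too, and so would the original list. Hence one of them gives the smaller list a large deficit. After constantly many such steps, the list consists of singletons.

The exponent of the running time grows as $\delta$ shrinks. Our second result (Theorem 4.1) reduces the query complexity to $O(n^{1+\delta})$ for monotone functions, at the price of a smaller constant factor. Neither result reaches polylogarithmic adaptivity.

*Table 1. Maximization under a cardinality constraint, for fixed $\varepsilon$ and $\delta$. Here $\Lambda=2^{O(\sqrt{\log n\log\log n})}$.*

| Algorithm | Objective | Deterministic | Approximation | Adaptivity | Queries |
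|---|---|---|---|---|---|
| Fahrbach et al. (2019a) | monotone | no | $1-1/e-\varepsilon$ | $O(\log n)$ | $O(n)$ |
| Fahrbach et al. (2019b) | general | no | $0.039-\varepsilon$ | $O(\log n)$ | $O(n\log k)$ |
| Ene & Nguyen (2020) | general | no | $1/e-\varepsilon$ | $O(\log n)$ | $\mathrm{poly}(n)$ |
| Nemhauser et al. (1978) | monotone | yes | $1-1/e$ | $k$ | $O(nk)$ |
| Buchbinder & Feldman (2018) | general | yes | $1/e$ | $O(k)$ | $O(nk^2)$ |
| Theorem 3.1 | monotone | yes | $1-1/e-\varepsilon$ | $O(n^\delta)$ | $\mathrm{poly}(n)$ |
| Theorem 3.1 | general | yes | $1/e-\varepsilon$ | $O(n^\delta)$ | $\mathrm{poly}(n)$ |
| Theorem 4.1 | monotone | yes | $\delta^{O(1/\delta)}$ | $O(n^\delta)$ | $O(n^{1+\delta})$ |
| Theorem 4.1 | monotone | yes | $1/\Lambda$ | $\Lambda$ | $n\Lambda$ |

**Related Works.** Balkanski & Singer (2018) proved that a constant factor requires $\Omega(\log n/\log\log n)$ rounds. Balkanski et al. (2019), Ene & Nguyen (2019) and Fahrbach et al. (2019a) reached $1-1/e-\varepsilon$ in $O(\log n)$ rounds for monotone functions. For non-monotone functions, Chen, Chen & Kuhnle (2025) obtained $1/e-\varepsilon$ combinatorially in polylogarithmically many rounds. All of these algorithms are randomized.

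Derandomization has been studied mostly for sequential algorithms (Buchbinder & Feldman, 2018; 2025), where the factor $0.401$ was recently achieved (Chen, Lin, Sun & Zhang, 2026). In the parallel setting, Berger, Rompel & Shor (1994) derandomized set cover using pairwise independence. Chekuri, Ueltzen & Vondrák (2026) showed that constant-wise independence does not suffice for general submodular functions. Their paper and that of Adamczyk, Ueltzen & Vondrák (2026) study fixed set families for *unconstrained* maximization, and they are the closest in spirit to our lists. Under a cardinality constraint no fixed polynomial-size family gives a constant factor, so our lists must be used adaptively.

We borrow several tools.

- The Gaussian comparison goes back to Slepian (1962), and its supermodular form appears in Müller & Scarsini (2000). Weakly correlated Gaussians were used for pseudorandomness by Chattopadhyay, Hatami, Lovett & Tal (2019).
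- Lemma 2.4 is a variant of the correlation gap argument of Calinescu et al. (2007).
- Our outer algorithm combines descending thresholds (Badanidiyuru & Vondrák, 2014), random greedy (Buchbinder et al., 2014), and the splitting of a greedy solution into parts (Buchbinder & Feldman, 2025).
- Like Fahrbach et al. (2019b), we filter against a superset of the solution that we keep.

## 2 Preliminaries

Let $f:2^N\to\mathbb R_{\ge0}$ with $|N|=n$, and write $\Delta(T,S)=f(S\cup T)-f(S)$. The function is *submodular* if $\Delta(e,S)\ge\Delta(e,T)$ whenever $S\subseteq T$ and $e\notin T$. It is *monotone* if all marginal gains are nonnegative. A function is *supermodular* if its negation is submodular. Let $S^*$ maximize $f$ over sets of size at most $k$, and let $\mathrm{OPT}=f(S^*)$.

In one *round*, an algorithm evaluates $f$ on polynomially many sets, chosen from the answers of earlier rounds. Arithmetic on oracle values has unit cost. The parameters $\varepsilon,\delta\in(0,1/2]$ are constants, $1/\varepsilon$ is an integer, and hidden constants may depend on both. We assume that $n$ is sufficiently large, since smaller instances can be solved by enumeration.

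**Lemma 2.1** (Buchbinder et al., 2014). *Let $g$ be nonnegative and submodular. If a random set $R$ contains each element with probability at most $p$, then $\mathbb E[g(R)]\ge(1-p)g(\emptyset)$.*

To *shrink* a set $X$ to $j$ elements relative to $C$, order $X$ arbitrarily. Compute the gain of each element with respect to $C$ and its predecessors, and keep the $j$ elements with the largest gains. This takes one round. By submodularity, the resulting set $X'$ satisfies
$$\Delta(X',C)\ge \frac{j}{|X|}\,\Delta(X,C).\tag{1}$$

### 2.1 Deficits and Pseudorandom Lists

**Definition 2.2.** Let $A\subseteq N$ and $m=|A|$. A *deficit function* is a monotone supermodular function $d:2^A\to\mathbb R$ with $d(\emptyset)=0$. Let $R_t$ contain each element of $A$ independently with probability $t$. For a list $\mathcal X$ of subsets of $A$, define
$$\mathrm{rate}(\mathcal X,d)=\frac{\sum_{X\in\mathcal X}d(X)}{\sum_{X\in\mathcal X}|X|},\qquad \mu_d(t)=\frac{\mathbb E[d(R_t)]}{tm}.$$

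Deficit functions are superadditive on disjoint sets. Also, $t\mapsto\mathbb E[d(Y\cup R_t)]$ is convex for every $Y$, because the multilinear extension of a supermodular function has nonnegative second partial derivatives.

Suppose that $\tau>0$ and $\Delta(e,C)\le\tau$ for all $e\in A$. Then
$$d_C(X)=|X|-\Delta(X,C)/\tau$$
is a deficit function, and so is $d_{C'}$ for every $C'\supseteq C$. Since $f\ge0$ and $|X\cup Y|\le|X|+|Y|$, we have
$$d_C(A)\le m+f(C)/\tau,\qquad d_C(Y\cup X)\le d_C(Y)+d_{C\cup Y}(X).\tag{2}$$

The next two lemmas compare arbitrary lists with random samples, in opposite directions. Both are proved in Appendix A.

**Lemma 2.3.** *Fix $\gamma\in(0,1)$. Given $A$ and an integer $s\ge1$ with $t:=n^\gamma s/m\le1/2$, one can compute, deterministically in polynomial time and without oracle queries, a list $\mathcal X$ of $M$ subsets of $A$ such that:*

1. *$M$ is a prime larger than $n$, and every set has at most $s$ elements.*
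2. *Every element of $A$ lies in the same fraction $\pi$ of the sets, and $s/(4m)\le\pi\le s/m$.*
3. *Every deficit function with $d(A)\le n^2$ satisfies $\mathrm{rate}(\mathcal X,d)\le n^\gamma\mu_d(t)+1/n$.*

**Lemma 2.4.** *Let $d$ be a deficit function and $y>0$. Let $Y\subseteq A$ be a random set with $\Pr(e\in Y)\ge y/2$ for all $e\in A$. Then for $0<t\le1/2$,*
$$\mu_d(t)\le\frac{4\,(\mathbb E[d(Y)]+t\,d(A))}{ym}.$$

### 2.2 The Gain-or-Filter Algorithm

Our replacement for threshold sampling uses the parameters
$$\alpha=\frac{\delta}{11},\quad B=\lceil n^\alpha\rceil,\quad I=\lceil1/\alpha\rceil,\quad\gamma=\frac{\alpha}{4I},\quad L=6B^5,\quad\eta_i=\frac{\varepsilon}{4}\,n^{-2\gamma i}.$$
Note that $\eta_0\ge\dots\ge\eta_I\ge1/B$.

The algorithm first tests a list of sets of size about $s$. If their deficit is small, it returns one of them. Otherwise it descends through lists of smaller sets. At each scale it enlarges a set $Y$ until the current list has a large deficit relative to $C\cup Y$.

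> **Algorithm 1: Gain-or-Filter**
>
> **Input:** context $C$, candidates $A$, threshold $\tau$, size $s$
>
> 1. For $i=0,\dots,I$, let $\mathcal X_i$ be the list of Lemma 2.3 for the size $s_i=\lceil s/B^i\rceil$.
> 2. If $\mathrm{rate}(\mathcal X_0,d_C)\le\eta_0$, return (gain, $X$) for some $X\in\mathcal X_0$ with $|X|\ge s/8$ and $d_C(X)\le\varepsilon|X|$.
> 3. Set $Y\leftarrow\emptyset$.
> 4. For $i=1,\dots,I$:
>    - Write $\mathcal X_i=(X_c)_{c\in\mathbb Z_M}$, and set $Y_{ab}\leftarrow\emptyset$ for all $(a,b)\in\mathbb Z_M^2$.
>    - For $j=1,\dots,L$:
>      - Let $d_{ab}=d_{C\cup Y\cup Y_{ab}}$. Compute $d_{ab}(X_c)$ for all $a,b,c$ in one round.
>      - If $\mathrm{rate}(\mathcal X_i,d_{ab})>\eta_i$ for some $(a,b)$, set $Y\leftarrow Y\cup Y_{ab}$ and continue with the next $i$.
>      - Otherwise, choose $c_j$ to minimize $\sum_{a,b}d_{ab}(X_{a+jb+c_j})$. Set $Y_{ab}\leftarrow Y_{ab}\cup X_{a+jb+c_j}$ for all $(a,b)$.
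>    - If all $L$ steps were completed, abort.
> 5. Return (filter, $Y$).

**Lemma 2.5.** *Suppose that $\Delta(e,C)\le\tau$ for all $e\in A$, that $f(C)\le4B^2\tau m$, and that $1\le s\le m/L$. Then Gain-or-Filter runs in polynomial time and has one of two outcomes.*

1. *After one round it returns (gain, $X$), where $X\subseteq A$, $|X|\ge s/8$ and $\Delta(X,C)\ge(1-\varepsilon)\tau|X|$.*
2. *After $O(B^5)$ rounds it returns (filter, $Y$), where $Y\subseteq A$, $|Y|\le ILs$ and $\sum_{e\in A}d_{C\cup Y}(\{e\})>m/B$.*

The proof is in Appendix A.

## 3 Deterministic Submodular Maximization

The subroutine Split takes a partial solution $S$ and finds $\ell=1/\varepsilon$ disjoint sets $S_1,\dots,S_\ell$ of total size at most $k$. Their gains with respect to $S$ add up to nearly $\Delta(S^*,S)$. Each $S_j$ lies in a context $C_j$, which also receives the sets returned for filtering. The input $\Gamma$ is an estimate of $\mathrm{OPT}$.

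> **Algorithm 2: Split**
>
> **Input:** partial solution $S$, estimate $\Gamma$
>
> 1. Set $\beta\leftarrow1/(2B)$, $U\leftarrow N\setminus S$, and $S_j,C_j\leftarrow\emptyset$ for all $j\le\ell$.
> 2. For each $\tau=\Gamma,(1-\beta)\Gamma,(1-\beta)^2\Gamma,\dots$ with $\tau\ge\varepsilon\Gamma/k$, and for each $j=1,\dots,\ell$, repeat:
>    - Set $A\leftarrow\{e\in U:\Delta(e,S\cup C_j)>(1-\beta)\tau\}$.
>    - If $\tau|A|\le\Gamma/B^2$, remove $A$ from $U$ and move to the next pair $(\tau,j)$.
>    - Set $s\leftarrow\lfloor\Gamma/(\tau B^{11})\rfloor$. If $s=0$, let (type, $X$) be (gain, $\{e\}$) for some $e\in A$. Otherwise let (type, $X$) be the output of Gain-or-Filter$(S\cup C_j,A,\tau,s)$.
>    - If the type is gain, shrink $X$ relative to $S\cup C_j$ to at most $k-\sum_i|S_i|$ elements, and add $X$ to $S_j$.
>    - Move $X$ from $U$ to $C_j$. If $\sum_i|S_i|=k$, go to Line 3.
> 3. Return $S_1,\dots,S_\ell$.

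The main algorithm runs random greedy on blocks of elements. It takes constantly many steps with constantly many choices each, so it can follow all outcomes in parallel.

> **Algorithm 3: Deterministic-Max**
>
> 1. If $k<\varepsilon^{-2}$, query all sets of size at most $k$ and return the best.
> 2. Set $z\leftarrow\lceil\varepsilon^2k\rceil$, $T\leftarrow\lfloor k/z\rfloor$, $q\leftarrow T+\ell$, and $v\leftarrow\max_{|S|\le1}f(S)$. If $v=0$, return $\emptyset$.
> 3. For each $\Gamma=2^iv$ with $0\le i\le\lceil\log_2k\rceil$, in parallel:
>    - Set $\mathcal S\leftarrow\{\emptyset\}$.
>    - Repeat $T$ times: for each $S\in\mathcal S$ in parallel, cut the sets returned by Split$(S,\Gamma)$ into a total of $q$ disjoint, possibly empty, pieces $P_1,\dots,P_q$ of size at most $z$. Replace $S$ by $S\cup P_1,\dots,S\cup P_q$.
> 4. Return the best set found.

The cutting is possible because $\sum_j\lceil|S_j|/z\rceil\le T+\ell$. We abandon a value of $\Gamma$ if a subroutine aborts or exceeds the round bound of Lemma 3.2.

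**Theorem 3.1.** *Fix $\varepsilon,\delta\in(0,1/2]$. For any nonnegative submodular function $f$, Deterministic-Max runs in polynomial time, uses $O(n^\delta)$ adaptive rounds, and returns a set $R$ with $|R|\le k$ and*
$$f(R)\ge(1/e-18\varepsilon)\,\mathrm{OPT}.$$
*If $f$ is monotone, then $f(R)\ge(1-1/e-18\varepsilon)\,\mathrm{OPT}$.*

Rescaling $\varepsilon$ gives the factors in Table 1.

### 3.1 Prerequisite Notation and Lemmas

Consider a call to Split with $|S|\le k$ and $\mathrm{OPT}\le\Gamma\le2\,\mathrm{OPT}$. The *price* $\tau_e$ of an element is the threshold at which it leaves $U$. The *waste* is the total price of the elements that leave $U$ without entering any $S_j$.

While the threshold is $\tau$, every $e\in U$ has $\Delta(e,S\cup C_j)\le\tau$ for all $j$. This holds initially because $\Gamma\ge\mathrm{OPT}$. It is preserved because each pair $(\tau,j)$ ends with no candidate left in $U$. Therefore
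$$f(S\cup C_j)\le f(S)+\sum_{e\in C_j}\tau_e.\tag{3}$$

Every set added to $S_j$ gains at least $(1-\varepsilon)\tau$ per element with respect to $S\cup C_j$, also after shrinking by (1). By submodularity and $|S_j|\le k$,
$$(1-\varepsilon)\sum_{e\in S_j}\tau_e\le\Delta(S_j,S)\le\Gamma.\tag{4}$$

**Lemma 3.2.** *Such a call to Split does not abort, takes $O(B^{11})$ rounds, and has waste at most $\varepsilon\Gamma$.*

*Proof.* Consider the iterations that begin with waste at most $\varepsilon\Gamma$. We show that together they create waste $o(\Gamma)$. It follows that all iterations are of this kind.

At the start of such an iteration, (3) and (4) give $f(S\cup C_j)\le4\Gamma$. Gain-or-Filter is called only when $m=|A|>\Gamma/(\tau B^2)$. In that case $f(S\cup C_j)\le4B^2\tau m$ and $Ls\le6\Gamma/(\tau B^6)\le m$. So Lemma 2.5 applies.

There are $O(B\log n)$ pairs $(\tau,j)$. The candidate sets removed at their ends therefore contribute waste $O(B\log n)\cdot\Gamma/B^2=o(\Gamma)$.

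Next we count the filter outcomes for one pair $(\tau,j)$. The set $A$ only shrinks. Divide the iterations into $O(\log n)$ epochs, where an epoch starts with a candidate set $A_0$ and lasts while $|A|\ge|A_0|/2$. Within an epoch, consider the potential
$$\Psi=\sum_{e\in A_0}d_{S\cup C_j}(\{e\}).$$
Its terms are nonnegative and never decrease. For an element outside $C_j$ this is submodularity. An element enters $C_j$ only as a candidate, so its gain drops from a positive value to zero. By superadditivity and (2), at the start of each iteration
$$\Psi\le|A_0|+4\Gamma/\tau\le5B^2|A_0|.$$

Before a filter outcome, each term with $e\in A$ is less than $\beta=1/(2B)$. Afterwards these terms sum to more than $|A|/B$. So $\Psi$ grows by at least $|A_0|/(4B)$, and an epoch has $O(B^3)$ filter outcomes.

In total there are $O(B^4\log^2n)$ filter outcomes. Each creates waste at most $\tau ILs=O(\Gamma/B^6)$ and takes $O(B^5)$ rounds. Together they create waste $o(\Gamma)$ and take $O(B^9\log^2n)$ rounds.

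Finally, each gain outcome except the last adds price at least $\Gamma/(16B^{11})$ to some $S_j$. By (4) there are $O(B^{11})$ such outcomes, and each takes $O(1)$ rounds. ∎

### 3.2 Analysis of the Approximation Factor

**Lemma 3.3.** *The sets returned by such a call satisfy $\sum_{j}\Delta(S_j,S)\ge\Delta(S^*,S)-7\varepsilon\Gamma$.*

*Proof.* Let $P$ be the total price of $S_1\cup\dots\cup S_\ell$. We claim that at the end, for every $j$,
$$\sum_{e\in S^*}\Delta(e,S\cup C_j)\le P+2\varepsilon\Gamma.\tag{5}$$
Elements of $S$ contribute zero. An element that left $U$ contributes at most its price, which is counted in $P$ or in the waste. For the elements still in $U$ there are two cases.

- If all thresholds were exhausted, each contributes at most $\varepsilon\Gamma/k$.
- Otherwise $k$ elements were selected. Match the elements of $S^*\cap U$ to distinct selected elements outside $S^*$. Each contributes at most the last threshold, which is at most the price of its partner.

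This proves (5). By submodularity, (3) and (5),
$$f(S\cup C_j\cup S^*)\le f(S)+\sum_{e\in C_j}\tau_e+P+2\varepsilon\Gamma.$$
Now average over $j$. The sets $C_j$ are disjoint, so Lemma 2.1 bounds the left side from below by $(1-\varepsilon)f(S\cup S^*)$. Their total price is at most $P+\varepsilon\Gamma$. Since $f(S\cup S^*)\le2\Gamma$, we obtain
$$(1+\varepsilon)P\ge\Delta(S^*,S)-5\varepsilon\Gamma.$$
By (4), $\sum_j\Delta(S_j,S)\ge(1-\varepsilon)P\ge(1-2\varepsilon)(1+\varepsilon)P$. The lemma follows because $\Delta(S^*,S)\le\Gamma$. ∎

*Proof of Theorem 3.1.* We may assume $k\ge\varepsilon^{-2}$ and $v>0$. Then $1/(4\varepsilon^2)\le T\le1/\varepsilon^2$, so $T/q\ge1-4\varepsilon$. Every set in $\mathcal S$ has at most $Tz\le k$ elements, and $|\mathcal S|\le q^T=O(1)$. The algorithm therefore runs in polynomial time and $O(B^{11})=O(n^\delta)$ rounds.

Since $v\le\mathrm{OPT}\le kv$, some guess satisfies $\mathrm{OPT}\le\Gamma\le2\,\mathrm{OPT}$. By Lemma 3.2 it is not abandoned. For this guess, let $Z_0=\emptyset$, and obtain $Z_{i+1}$ by adding a uniformly random one of the $q$ pieces computed for $Z_i$. The output has value at least $\mathbb E[f(Z_T)]$.

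Cutting a set into pieces does not decrease the total gain. So Lemma 3.3 gives
$$\mathbb E[f(Z_{i+1})]\ge\Big(1-\frac1q\Big)\mathbb E[f(Z_i)]+\frac1q\Big(\mathbb E[f(Z_i\cup S^*)]-14\varepsilon\,\mathrm{OPT}\Big).$$

If $f$ is monotone, then $f(Z_i\cup S^*)\ge\mathrm{OPT}$, and
$$\mathbb E[f(Z_T)]\ge\big(1-e^{-T/q}-14\varepsilon\big)\mathrm{OPT}\ge(1-1/e-18\varepsilon)\,\mathrm{OPT}.$$

In general, the pieces are disjoint, so each element lies outside $Z_i$ with probability at least $(1-1/q)^i$. Lemma 2.1 gives $\mathbb E[f(Z_i\cup S^*)]\ge(1-1/q)^i\,\mathrm{OPT}$. By induction,
$$\mathbb E[f(Z_T)]\ge\Big(\frac Tq\Big(1-\frac1q\Big)^{T-1}-14\varepsilon\Big)\mathrm{OPT}\ge(1/e-18\varepsilon)\,\mathrm{OPT}.\qquad∎$$

## 4 Nearly Linear Query Complexity

In this section $f$ is monotone. We use no pseudorandom lists. Instead, we run short greedy sequences inside the nodes of a tree, and treat the resulting bundles as the elements of a recursive instance.

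**Theorem 4.1.** *For monotone submodular maximization under a cardinality constraint, there are deterministic algorithms with the following guarantees.*

1. *For any fixed $\delta\in(0,1/2]$: factor $\delta^{O(1/\delta)}$, $O(n^\delta)$ rounds, and $O(n^{1+\delta})$ queries.*
2. *Factor $1/\Lambda$, $\Lambda$ rounds, and $n\Lambda$ queries, where $\Lambda=2^{O(\sqrt{\log n\log\log n})}$.*

An *item* is a subset of $N$. A collection of items is evaluated on its union, and $|S|$ counts its items. Fix integers $a\ge2$ and $b\ge4h$, where $h=\lceil\log_an\rceil$.

**Lemma 4.2.** *Let $r\ge0$ be an integer. Suppose we are given at most $n$ items, a context $C$, and $\tau,V>0$ with $V/\tau\le b\,(b/(2h))^r$. In $O(b(3ah)^r)$ rounds of $O(n)$ queries each, one can find a collection $S$ of items with*
$$\Delta(S,C)\ge\frac{\tau|S|}{(2h)^r},$$
*such that either $\Delta(S,C)\ge V$, or $\Delta(x,C\cup S)\le\tau$ for every item $x$.*

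*Proof.* For $r=0$, add items of gain more than $\tau$ until none remains or the total gain reaches $V$. This takes at most $b$ steps.

For $r\ge1$, let $\sigma=\tau/(2h)$ and start with $S=\emptyset$. A *bundle* is a collection of at most $b$ items. To *flatten* a family of bundles, apply the lemma to them with depth $r-1$, context $C\cup S$, threshold $\sigma b$ and target $V$. Then add the items of the selected bundles to $S$.

The added items gain at least $\sigma/(2h)^{r-1}=\tau/(2h)^r$ each on average. If the recursive call reaches $V$, we return $S$. Otherwise every bundle in the family now has gain at most $\sigma b$.

Place the items at the leaves of an $a$-ary tree of height $h$. We process the heights $j=0,\dots,h$ and find, for each node $u$ of height $j$, a bundle $K_u$ such that
$$\Delta(x,C\cup S\cup K_u)\le2j\sigma\quad\text{for all items $x$ below $u$}.\tag{6}$$
This property persists as $S$ grows. At a leaf, take the item itself.

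To pass from height $j$ to $j+1$, first flatten the bundles $K_u$ of height $j$. For a node $w$ of height $j+1$, let $K$ be the union of its children's bundles. Then
$$\Delta(K,C\cup S)\le a\sigma b.$$
Now repeat the following two steps until every node of height $j+1$ is finished.

- In each unfinished node $w$, in parallel, run greedy from the context $C\cup S$ on the items below $w$, accepting gains larger than $2(j+1)\sigma$. If it stops before choosing $b$ items, take the chosen items as $K_w$. Then (6) holds and $w$ is finished. Otherwise let $X_w$ be the first $b$ chosen items.
- Flatten the bundles $X_w$.

Suppose that $w$ is not finished in some repetition. Let $X=X_w$, and let $C'$ and $C''$ be the values of $C\cup S$ before and after the flattening. Monotonicity and submodularity give
$$\begin{aligned}\Delta(K,C'')&\le\Delta(X,C'')+\Delta(K,C'\cup X)\\&=\Delta(X,C'')+\Delta(K,C')+\Delta(X,C'\cup K)-\Delta(X,C')\\&<\sigma b+\Delta(K,C')+2j\sigma b-2(j+1)\sigma b\\&=\Delta(K,C')-\sigma b,\end{aligned}$$
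where the third line uses (6) for the children. The gain of $K$ is nonnegative, so $w$ is finished within $a$ repetitions.

At the root, add its bundle to $S$. Each of these items has gain more than $2h\sigma=\tau$, and (6) gives the required conclusion.

Each height uses at most $a$ flattenings and $a$ greedy phases of $O(b)$ rounds, which gives the round bound by induction. Nodes of the same height have disjoint sets of items, so each round uses $O(n)$ queries. ∎

*Proof of Theorem 4.1.* Try the $O(\log n)$ guesses $\Gamma$ of Algorithm 3 in parallel. For each, apply Lemma 4.2 to the singletons with $C=\emptyset$, $V=\Gamma/4$ and $\tau=V/k$. Shrink $S$ to $k$ elements if necessary, and return the best result.

Suppose that $\mathrm{OPT}\le\Gamma\le2\,\mathrm{OPT}$. Before shrinking, either $f(S)\ge V\ge\mathrm{OPT}/4$, or $f(S)\ge\mathrm{OPT}-k\tau\ge\mathrm{OPT}/2$. If $S$ is shrunk, then by (1) its value is at least $k\tau/(2h)^r$. So the factor is at least $1/(4(2h)^r)$, provided that $k\le b(b/(2h))^r$.

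For the first claim, take $b=\lceil n^{\delta/3}\rceil$, $r=\lceil6/\delta\rceil$ and $a=\lceil n^{\delta/(3r)}\rceil$. Then $h=O(1/\delta^2)$, and there are $O(n^{2\delta/3})$ rounds.

For the second claim, take $a=2$ and $b=\big\lceil2^{\sqrt{\log n\log\log n}}\big\rceil$. Then $r=O(\sqrt{\log n/\log\log n})$ suffices. ∎

## 5 Conclusions

Submodular maximization under a cardinality constraint can be parallelized without randomness. The optimal monotone factor is achievable in deterministic polynomial time with $O(n^\delta)$ rounds for every $\delta>0$, and a constant factor needs only $O(n^{1+\delta})$ queries. These results are theoretical, and the polynomial in Theorem 3.1 has a large degree.

Three questions remain open.

- Can a deterministic algorithm achieve a constant factor with polynomially many queries and polylogarithmically many rounds?
- Can the factor of Theorem 3.1 be combined with the query complexity of Theorem 4.1?
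- Can the non-monotone factor be raised to the best sequential one?

## References

Adamczyk, M., Ueltzen, R., and Vondrák, J. Optimal universal sets for submodular functions. arXiv:2611.23637, 2026.

Badanidiyuru, A. and Vondrák, J. Fast algorithms for maximizing submodular functions. *SODA*, 2014.

Balkanski, E. and Singer, Y. The adaptive complexity of maximizing a submodular function. *STOC*, 2018.

Balkanski, E., Rubinstein, A., and Singer, Y. An exponential speedup in parallel running time for submodular maximization without loss in approximation. *SODA*, 2019.

Berger, B., Rompel, J., and Shor, P. W. Efficient NC algorithms for set cover with applications to learning and geometry. *J. Comput. Syst. Sci.*, 1994.

Buchbinder, N. and Feldman, M. Deterministic algorithms for submodular maximization problems. *ACM Trans. Algorithms*, 2018.

Buchbinder, N. and Feldman, M. Extending the extension: Deterministic algorithm for non-monotone submodular maximization. *STOC*, 2025.

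Buchbinder, N., Feldman, M., Naor, J., and Schwartz, R. Submodular maximization with cardinality constraints. *SODA*, 2014.

Calinescu, G., Chekuri, C., Pál, M., and Vondrák, J. Maximizing a submodular set function subject to a matroid constraint. *IPCO*, 2007.

Chattopadhyay, E., Hatami, P., Lovett, S., and Tal, A. Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates. *ITCS*, 2019.

Chekuri, C., Ueltzen, R., and Vondrák, J. Universal set families for maximization of nonnegative submodular and XOS functions. arXiv:2609.19528, 2026.

Chen, S., Lin, K., Sun, X., and Zhang, J. A deterministic 0.401-approximation for non-monotone submodular maximization under matroid constraints. arXiv:2610.16785, 2026.

Chen, Y., Chen, W., and Kuhnle, A. Breaking barriers: Combinatorial algorithms for non-monotone submodular maximization with sublinear adaptivity and 1/e approximation. arXiv:2502.07062, 2025.

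Ene, A. and Nguyen, H. L. Submodular maximization with nearly-optimal approximation and adaptivity in nearly-linear time. *SODA*, 2019.

Ene, A. and Nguyen, H. L. Parallel algorithm for non-monotone DR-submodular maximization. *ICML*, 2020.

Fahrbach, M., Mirrokni, V., and Zadimoghaddam, M. Submodular maximization with nearly optimal approximation, adaptivity and query complexity. *SODA*, 2019a.

Fahrbach, M., Mirrokni, V., and Zadimoghaddam, M. Non-monotone submodular maximization with nearly optimal adaptivity and query complexity. *ICML*, 2019b. Corrected version: arXiv:1808.06932.

Karp, R. M., Upfal, E., and Wigderson, A. The complexity of parallel search. *J. Comput. Syst. Sci.*, 1988.

Müller, A. and Scarsini, M. Some remarks on the supermodular order. *J. Multivariate Anal.*, 2000.

Nemhauser, G. L. and Wolsey, L. A. Best algorithms for approximating the maximum of a submodular set function. *Math. Oper. Res.*, 1978.

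Nemhauser, G. L., Wolsey, L. A., and Fisher, M. L. An analysis of approximations for maximizing submodular set functions I. *Math. Program.*, 1978.

Slepian, D. The one-sided barrier problem for Gaussian noise. *Bell Syst. Tech. J.*, 1962.

## Appendix A: Missing Analysis from Section 2

We use the following form of Slepian's inequality.

**Lemma A.1.** *Let $Z,Z'\in\mathbb R^A$ be centered Gaussian vectors with unit variances and $\mathbb E[Z_eZ_{e'}]\le\mathbb E[Z'_eZ'_{e'}]$ for all $e\ne e'$. For every supermodular $d$ and every $b\in\mathbb R$,*
$$\mathbb E[d(\{e:Z_e\ge b\})]\le\mathbb E[d(\{e:Z'_e\ge b\})].$$

*Proof.* Let $F$ be the multilinear extension of $d$. Let $\chi:\mathbb R\to[0,1]$ be smooth and nondecreasing, with bounded derivatives. The function $\varphi(z)=F((\chi(z_e))_e)$ has nonnegative mixed partial derivatives.

Take $Z$ and $Z'$ independent, and let $Z_u=\sqrt{1-u}\,Z+\sqrt u\,Z'$. Gaussian integration by parts gives
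$$\frac{\mathrm d}{\mathrm du}\mathbb E[\varphi(Z_u)]=\frac12\sum_{e\ne e'}\big(\mathbb E[Z'_eZ'_{e'}]-\mathbb E[Z_eZ_{e'}]\big)\,\mathbb E[\partial_e\partial_{e'}\varphi(Z_u)]\ge0.$$
Now let $\chi$ tend to the indicator of $[b,\infty)$ and apply bounded convergence. ∎

### Proof of Lemma 2.3

Put $\lambda=\sqrt{\ln n}$, $\theta=\gamma/7$ and $\rho=(\theta/4)^2$. Let $Q(x)$ be the upper tail of the standard normal distribution. The hazard rate $-Q'/Q$ is increasing, and it is at most $x+1$ at any $x\ge0$. Hence
$$Q(x')\le Q(x)\,e^{3\lambda(x-x')}\qquad\text{for }x'\le x\le2\lambda.\tag{7}$$
Choose a rational $a$ with $2s/m\le Q(a)\le4s/m$. Since $s/m\ge1/n$, we have $a\le2\lambda$.

**Vectors.** Let $\nu$ be the least perfect square with $\nu\ge2\rho^{-2}\ln n$. Greedily choose unit vectors $u_e\in\{\pm\nu^{-1/2}\}^\nu$ for $e\in A$, with pairwise inner products at most $\rho$. By Hoeffding's inequality, each chosen vector excludes at most an $e^{-\rho^2\nu/2}\le1/n$ fraction of the cube, so this succeeds. It takes polynomial time because $\nu=O(\log n)$.

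**A first list.** Choose a rational constant $\xi\in(0,1]$ with $\xi\sqrt\nu\le\theta\lambda$. Tile $\mathbb R^\nu$ by cubes of side $\xi$ centered at the points $y\in\xi\mathbb Z^\nu$. Each point of a cube is within distance $\kappa=\xi\sqrt\nu/2$ of its center.

Keep the $J$ centers with $\|y\|\le3\sqrt\nu$. Their cubes cover the ball of radius $2\sqrt\nu$. They lie in the ball of radius $4\sqrt\nu$, whose volume is $2^{O(\nu)}$. So $J$ is polynomial in $n$, and the centers can be enumerated one coordinate at a time. Define
$$X_y=\{e\in A:\langle u_e,y\rangle\ge a-\kappa\}.$$

Let $G$ be a standard Gaussian vector, let $P_y$ be the probability that it falls in the cube of $y$, and let $K=n^8J$. By one-dimensional numerical integration, compute nonnegative integers
$$w_y\in[KP_y-2,\ KP_y]$$
that depend only on $(|y_1|,\dots,|y_\nu|)$. The list $\mathcal X'$ contains $w_y$ copies of each $X_y$ and is padded with empty sets to length $K$.

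Sign changes of the coordinates preserve the multiplicities and can map any $u_e$ to any $u_{e'}$. So every element lies in the same fraction $p'$ of the sets of $\mathcal X'$. If $G$ falls in the cube of $y$, then with $b=a-2\kappa$,
$$\{e:\langle u_e,G\rangle\ge a\}\subseteq X_y\subseteq\{e:\langle u_e,G\rangle\ge b\}.\tag{8}$$
We have $\Pr(\|G\|>2\sqrt\nu)\le e^{-\nu/2}\le n^{-8}$. The first inclusion therefore gives
$$p'\ge Q(a)-3n^{-8}\ge s/m.$$

**Its deficit.** Let $W$ and $(W_e)_{e\in A}$ be independent standard normal variables, and let $Z'_e=\sqrt\rho\,W+\sqrt{1-\rho}\,W_e$. The second inclusion in (8), monotonicity and nonnegativity of $d$, and Lemma A.1 give
$$\frac1K\sum_{X\in\mathcal X'}d(X)\le\mathbb E\big[d(\{e:\langle u_e,G\rangle\ge b\})\big]\le\mathbb E\big[d(\{e:Z'_e\ge b\})\big].$$
Conditioned on $W$, the last set is distributed as $R_p$, where
$$p=Q\Big(\frac{b-\sqrt\rho\,W}{\sqrt{1-\rho}}\Big).$$
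By (7) and $2\kappa\le\theta\lambda$,
$$\mathbb E[p]=Q(b)\le4n^{3\theta}\frac sm,\qquad Q(b-\theta\lambda)\le4n^{6\theta}\frac sm\le t\le\frac12.$$
In particular $b-\theta\lambda\ge0$. Hence $p\le t$ whenever $W\le4\lambda$, and this event fails with probability at most $n^{-8}$.

For $p\le t$, convexity gives $\mathbb E[d(R_p)]\le pm\,\mu_d(t)$. Since $p'm\ge s\ge1$, we conclude that
$$\mathrm{rate}(\mathcal X',d)\le\frac{\mathbb E[p]\,m\,\mu_d(t)+n^{-8}d(A)}{p'm}\le4n^{3\theta}\mu_d(t)+n^{-6}\le n^\gamma\mu_d(t)+\frac1n.$$

**The final list.** Split each $X\in\mathcal X'$ into $\lceil|X|/s\rceil$ sets of size at most $s$. This preserves the number of occurrences of each element. By superadditivity, it does not increase the rate.

Because $p'm\ge s$, the number of resulting sets lies between $Kp'm/s$ and $2Kp'm/s$. By Bertrand's postulate, we can pad with empty sets to a prime length $M\le4Kp'm/s$. Then $M\ge K>n$, and $\pi=Kp'/M$ lies in $[s/(4m),\,s/m]$. ∎

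### Proof of Lemma 2.4

Let $D(t)=\mathbb E[d(R_t)]$, with $R_t$ independent of $Y$. Differentiating the multilinear extension gives the equality below, and convexity with $D(0)=0$ gives the inequality:
$$\sum_{e\in A}\mathbb E\big[d(R_t\cup\{e\})-d(R_t)\big]=(1-t)D'(t)\ge\frac{D(t)}{2t}.$$
All terms of the sum are nonnegative. By the lower bound on $\Pr(e\in Y)$ and then supermodularity,
$$\frac{y\,D(t)}{4t}\le\mathbb E\sum_{e\in Y}\big(d(R_t\cup\{e\})-d(R_t)\big)\le\mathbb E[d(Y\cup R_t)].$$
Convexity in $t$ bounds the right side by $\mathbb E[d(Y)]+t\,d(A)$. Dividing by $ym/4$ completes the proof. ∎

### Proof of Lemma 2.5

Lemma 2.3 applies to every $s_i$, since $n^\gamma s_i/m\le n^\gamma/L\le1/2$. For every $Y\subseteq A$ we have $f(C\cup Y)\le f(C)+\tau m$. So (2) gives
$$d_{C\cup Y}(A)\le6B^2m\le n^2.\tag{9}$$

**Outcome 1.** Suppose that $\mathrm{rate}(\mathcal X_0,d_C)\le\varepsilon/4$. The sets of $\mathcal X_0$ have average size at least $s/4$, so those smaller than $s/8$ account for at most half of the total size. Those with $d_C(X)>\varepsilon|X|$ account for at most a quarter. Hence the set required in Line 2 exists.

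**Outcome 2.** Otherwise, we show by induction that each stage $i$ ends without aborting, and hence with
$$\mathrm{rate}(\mathcal X_i,d_{C\cup Y})>\eta_i.$$
For $i=0$ this is the failure of the test in Line 2.

Consider stage $i\ge1$. Let $d=d_{C\cup Y}$ at its start, and suppose that it completes all $L$ steps. Let $\pi$ be the fraction of sets of $\mathcal X_i$ that contain a given element, and let $y=L\pi\le1$.

At every step, each pair $(a,b)$ satisfies $\frac1M\sum_cd_{ab}(X_c)\le\eta_i\pi m$. The minimizing shift $c_j$ does at least as well as the average shift. For a uniformly random pair $(a,b)$, summing over the steps with (2) gives
$$\mathbb E[d(Y_{ab})]\le\eta_i\,ym.$$

The shifts $c_j$ are common to all pairs, and $M>L$ is prime. So the indices $a+jb+c_j$, for $j=1,\dots,L$, are uniform and pairwise independent. By inclusion–exclusion, every $e\in A$ satisfies
$$\Pr(e\in Y_{ab})\ge y-y^2/2\ge y/2.$$

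Let $t=n^\gamma s_{i-1}/m$. Since $s_{i-1}\le Bs_i$ and $\pi\ge s_i/(4m)$, we have $t/y\le4n^\gamma B/L$. Lemma 2.4 and (9) give
$$\mu_d(t)\le4\eta_i+24B^2\,\frac ty\le4\eta_i+\frac{16n^\gamma}{B^2}.$$
Lemma 2.3 now implies
$$\mathrm{rate}(\mathcal X_{i-1},d)\le4n^{-\gamma}\eta_{i-1}+\frac{16n^{2\gamma}}{B^2}+\frac1n\le\eta_{i-1},$$
because the last two terms are $o(1/B)$ and $\eta_{i-1}\ge1/B$. This contradicts the induction hypothesis.

Finally, $s_I=1$, so the nonempty sets of $\mathcal X_I$ are the singletons of $A$, each with the same multiplicity. Therefore
$$\sum_{e\in A}d_{C\cup Y}(\{e\})>\eta_Im\ge m/B.$$
Each of the $I$ stages takes at most $L$ rounds and adds at most $Ls$ elements to $Y$. Each round uses $O(M^3)$ queries and polynomial time. ∎
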